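\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}
\title{A Positivstellensatz for multiple zeta values
 and a characterization of their linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We prove that every strict linear inequality among multiple zeta values
 (MZV's) of equal weight follows from the harmonic product, the duality
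 in height one and the positivity of the individual MZV's.
 Consequently, a homogeneous linear relation among real MZV's is true
 exactly when it is consistent with these three properties.
 The proof shows, by means of a Newton series with unknown nodes,
 that the three properties determine all MZV's up to a scaling factor.
\end{abstract}

\section{Introduction} \label{sec1}
For integers $k_1 \ge 2$ and $k_2,\ldots,k_p \ge 1$, the real number
\begin{displaymath}
 \zeta(k_1,\ldots,k_p) = \sum_{n_1 > \cdots > n_p > 0}
 \frac{1}{n_1^{k_1} \cdots n_p^{k_p}}
\end{displaymath}
is a multiple zeta value (MZV) of weight $k_1+\cdots+k_p$ \cite{H1,Z}.
The central problem about these numbers is to describe all their
$\Q$-linear relations, beginning with Euler's $\zeta(2,1)=\zeta(3)$.
Ihara, Kaneko and Zagier conjectured that the regularized double shuffle
relations suffice \cite{IKZ}.
Kawashima obtained another candidate from the Newton series which
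interpolate finite multiple harmonic sums \cite{K1}.
He then expressed these Newton series as multiple series and deduced
a further formula \cite[Proposition~5.3]{K2}.
For multi-indices of length one, that formula is the duality in height one:
\begin{equation}
 \zeta(a+2,\{1\}^b) = \zeta(b+2,\{1\}^a), \qquad a,b \ge 0. \label{eq1-10}
\end{equation}
Here $\{k\}^b$ stands for $b$ copies of $k$.
Kaneko and Yamamoto showed that Kawashima's relations follow from the
regularized double shuffle relations and the duality \cite{KY}.
\par
For motivic MZV's, a complete family of relations is now known.
The Deligne--Drinfeld conjecture has been proved \cite{OAI,W},
and the confluence relations generate all motivic relations \cite{Hi}.
To carry this over to real numbers, however, one needs the period
conjecture.
For the double shuffle relations and Kawashima's relations, completeness
is open even in the motivic sense.
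It is not even known whether the former imply the duality
(see \cite[Section~7]{KM}).
\par
The aim of this paper is to prove an unconditional completeness theorem
for the real numbers themselves.
It applies to the relations of \cite{IKZ}, of \cite{K1} and of \cite{K2},
and it uses one more fact: every MZV is positive.
\par
Let $V^0$ be the $\Q$-algebra spanned by the admissible multi-indices
and $1$, with the harmonic product $*$.
Let $J \subset V^0$ be the ideal generated by the relations (\ref{eq1-10}).
We call an element of $V^0$ \emph{positive} if it is non-zero
and has no negative coefficient.
Let $u$ be the sum of all admissible multi-indices of weight $12$.
Our main result (Theorem \ref{th5-10}) states that,
for every homogeneous $v \in V^0$,
\begin{displaymath}
 \zeta(v) > 0 \iff
 \text{$u^{*N} * v$ is congruent modulo $J$ to a positive element
 for some $N$.}
\end{displaymath}
If the sum formula is added to $J$, one can take $u=(2)$, so that the
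multiplier is just a power of $\zeta(2)$.
From this we obtain a description of all homogeneous relations
(Corollary \ref{cor5-40}):
\begin{displaymath}
 \zeta(v) = 0 \iff
 \text{the ideal generated by $J$ and $v$ contains no positive element.}
\end{displaymath}
Thus any false relation, combined with (\ref{eq1-10}) and the harmonic
product, leads in finitely many steps to the conclusion that a non-empty
sum of MZV's is zero.
Another consequence is that the linear systems of double shuffle relations
in large weights determine numbers such as $\zeta(2)\zeta(3)/\zeta(5)$
to any precision, by linear programming (Corollary \ref{cor5-50}).
\par
These results rest on the following characterization
(Theorem \ref{th4-30}).
\emph{A system of non-negative real numbers $Z(k_1,\ldots,k_p)$ which
satisfies the harmonic product formula and $(\ref{eq1-10})$ is of the form
$c^{k_1+\cdots+k_p}\zeta(k_1,\ldots,k_p)$ with $c \ge 0$.}
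Without positivity these conditions are very weak.
The algebra $V^0$ is a polynomial algebra with about $2^k/k$ generators
of weight $k$ \cite{H2}, and $J$ has fewer than $k$ generators
of weight $k$.
So the weight $k$ part of $V^0/J$ has dimension at least $(1+o(1))2^k/k$,
whereas the MZV's of weight $k$ span a space of dimension
$O(1.33^k)$ \cite{DG,T}.
\par
We do not prove the conjecture of Ihara, Kaneko and Zagier, nor that the
double shuffle relations imply the duality.
Our theorem shows that every true relation follows from the double shuffle
relations and positivity up to an arbitrarily small error.
The conjecture asks for exact membership in the ideal.
\par
The main theorem is modelled on P\'olya's theorem on positive forms \cite{P}.
Its deduction from Theorem \ref{th4-30} uses Krivine's representation
theorem \cite{Kr} and the method of states on ordered modules \cite{Ha,BSS}.
The non-negative characters of the algebras of symmetric and of
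quasi-symmetric functions were classified by Kingman \cite{Ki} and
Gnedin \cite{G}.
Their description suggested the approach of Section \ref{sec3},
but it does not apply directly, because $\zeta(1)$ diverges.
Our use of logarithmic convexity recalls the Bohr--Mollerup theorem.

\section{Multi-indices and positive characters} \label{sec2}
This section fixes the notation and collects some inequalities which hold
coefficient by coefficient.
\par
By a multi-index we mean a finite, possibly empty, sequence $\balpha$
of positive integers.
Its weight $|\balpha|$ is the sum of its entries.
It is admissible if it is non-empty and its first entry is at least $2$.
Let $V$ be the $\Q$-vector space whose basis is the set of all multi-indices.
Let $V^0$ be the subspace spanned by $\emptyset$ and the admissible ones.
We write $(\balpha,\bbeta)$ for concatenation and extend it bilinearly.
\begin{definition}
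 The harmonic product $*$ is the bilinear product on $V$ with unit
 $1=\emptyset$ such that
 \begin{displaymath}
  (k,\balpha)*(l,\bbeta) = \bigl(k,\balpha*(l,\bbeta)\bigr)
  + \bigl(l,(k,\balpha)*\bbeta\bigr) + (k+l,\balpha*\bbeta).
 \end{displaymath}
\end{definition}
In other words, one interleaves the factors in all possible ways, and
entries from different factors may be merged by addition. For instance,
\begin{displaymath}
 (2)*(2,1) = 2\,(2,2,1) + (2,1,2) + (2,3) + (4,1).
\end{displaymath}
This makes $V$ a commutative graded algebra, with $V^0$ as a subalgebra,
and $\zeta \colon V^0 \to \R$ is a homomorphism \cite{H2}.
We write $p \le q$ if $q-p$ has no negative coefficient.
\begin{lemma} \label{lem2-20}
 For multi-indices $\balpha,\bbeta,\bgamma$ and integers $k,l \ge 1$ and
 $m \ge 0$, the following hold.
 \begin{enumerate}
  \item[$(\mathrm{i})$] $(\balpha,\bbeta) \le \balpha*\bbeta$ and
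   $(k+l,\balpha) \le (k)*(l,\balpha)$.
  \item[$(\mathrm{ii})$] $\balpha \le (1)^{*|\balpha|}$ and
   $m!\,(\{1\}^m) \le (1)^{*m}$.
  \item[$(\mathrm{iii})$] If $\balpha=(k,\bgamma)$, then
   $(m+1)\,(k,\bgamma*\balpha^{*m}) \le \balpha^{*(m+1)}$.
  \item[$(\mathrm{iv})$] $2^{-m}((2m)!)^2\,(\{2\}^{3m}) \le (2,1)^{*2m}$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 In each case the left-hand side is a part of the expansion of the
 right-hand side. This is clear for (i) and (ii).
 For (iii), take the terms whose first entry comes from just one of the
 $m+1$ factors.
 For (iv), put the $2m$ entries $2$ first, in any of $(2m)!$ orders.
 Then merge the $2m$ entries $1$ into an ordered list of $m$ pairs,
 which can be done in $(2m)!/2^m$ ways.
\end{proof}
\begin{definition}
 A positive character of $V$ or of $V^0$ is a $\Q$-algebra homomorphism
 to $\R$ which is non-negative on every multi-index in its domain.
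 It is trivial if it vanishes on all non-empty multi-indices.
\end{definition}
Let $Y$ be a positive character of $V$, and let $Z$ be a positive character
of $V^0$ (resp.\ of $V$). We put
\begin{displaymath}
 (Z \star Y)(\balpha) = \sum_{\balpha=(\bbeta,\bgamma)} Z(\bbeta)Y(\bgamma),
\end{displaymath}
where $\bbeta$ and $\bgamma$ may be empty.
Deconcatenation is multiplicative for $*$ \cite{H3}, so $Z \star Y$ is
a positive character of $V^0$ (resp.\ of $V$).
The operation $\star$ is associative.
\par
For $x \ge 0$, let $E_x$ be the positive character of $V$ which sends $(k)$
to $x^k$ and vanishes on multi-indices with two or more entries.
Note that $E_0$ is trivial.
The character $M_{x_1,\ldots,x_n} = E_{x_n} \star \cdots \star E_{x_1}$
is the finite nested sum
\begin{displaymath}
 M_{x_1,\ldots,x_n}(k_1,\ldots,k_p)
 = \sum_{n \ge n_1 > \cdots > n_p \ge 1} x_{n_1}^{k_1} \cdots x_{n_p}^{k_p}.
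\end{displaymath}
For $n=0$ we take it to be the trivial character.

\section{An integral expression for positive characters} \label{sec3}
The purpose of this section is to write an arbitrary positive character
of $V^0$ as an integral.
The integral takes the place of the outermost sum in a nested series.
\par
We first recall the representation theorem.
Let $A$ be a commutative $\Q$-algebra.
A \emph{preprime} of $A$ is a subset $S$ which contains $\Q_{\ge 0}$ and
is closed under addition and multiplication.
It is \emph{archimedean} if for each $a \in A$ there is an integer $n$ with
$n-a \in S$.
Let $X(S)$ be the set of ring homomorphisms $A \to \R$ which are
non-negative on $S$, with the topology of pointwise convergence.
If $S$ is archimedean, then $X(S)$ is compact.
\begin{proposition} \label{prop3-10}
 Let $S$ be an archimedean preprime of $A$. \\
 $(\mathrm{i})$ If $a \in A$ satisfies $\chi(a)>0$ for all $\chi \in X(S)$,
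 then $a \in S$. \\
 $(\mathrm{ii})$ If $L \colon A \to \R$ is $\Q$-linear and non-negative on
 $S$, then there is a unique finite regular Borel measure $\mu$ on $X(S)$
 such that $L(a) = \int \chi(a)\,d\mu(\chi)$ for all $a \in A$.
\end{proposition}
\begin{proof}
 Assertion (i) is Krivine's theorem \cite{Kr};
 see \cite[Theorem~5.4.4]{M}.
 To prove (ii), put $\hat{a}(\chi)=\chi(a)$.
 If a positive rational number $r$ exceeds $|\hat{a}|$ everywhere,
 then $r \pm a \in S$ by (i), and so $|L(a)| \le rL(1)$.
 Hence $L(a)$ depends only on $\hat{a}$ and is continuous for the supremum
 norm.
 If $\hat{a} \ge 0$, then $a+r \in S$ for all rational $r>0$,
 so $L(a) \ge 0$.
 The functions $\hat{a}$ are dense in $C(X(S))$ by the Stone--Weierstrass
 theorem. The Riesz representation theorem now gives (ii).
\end{proof}
Let $Z$ be a positive character of $V^0$.
We denote by $\calF(Z)$ the set of triples $(Z^{+},x,Z^{-})$ such that
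\begin{displaymath}
 Z = Z^{+} \star E_x \star Z^{-},
\end{displaymath}
where $x \ge 0$, and $Z^{+}$ and $Z^{-}$ are positive characters of $V^0$
and $V$, respectively.
The topology of pointwise convergence makes $\calF(Z)$ a metrizable space.
On $\calF(Z)$ we have
\begin{displaymath}
 Z^{+}(\bbeta) \le Z(\bbeta), \qquad x^2 \le Z(2), \qquad
 x^2 Z^{-}(\bgamma) \le Z(2,\bgamma).
\end{displaymath}
Therefore the subset $\{x \ge \varepsilon\}$ is compact for every
$\varepsilon>0$.
\begin{proposition} \label{prop3-20}
 There is a finite Borel measure $\mu$ on $\calF(Z)$ such that
 \begin{displaymath}
  Z(k,\bgamma) = \int_{\calF(Z)} x^{k-2} Z^{-}(\bgamma)\,d\mu
 \end{displaymath}
 for every $k \ge 2$ and every multi-index $\bgamma$. Here $0^0=1$.
\end{proposition}
\begin{proof}
 Consider the $\R$-algebra $B = V^0 \otimes_{\Q} \R[\xi] \otimes_{\Q} V$.
 It has a basis consisting of the monomials
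 $[\bbeta,j,\bgamma] = \bbeta \otimes \xi^j \otimes \bgamma$.
 A product of monomials is a non-negative combination of monomials.
 We define linear maps $T \colon B \to \R$ and $\delta \colon V^0 \to B$ by
 \begin{displaymath}
  T[\bbeta,j,\bgamma] = Z(\bbeta,j+2,\bgamma), \qquad
  \delta(\balpha) = \sum_{\balpha=(\bbeta,\bgamma)} [\bbeta,0,\bgamma]
  + \sum_{\balpha=(\bbeta,j,\bgamma)} [\bbeta,j,\bgamma].
 \end{displaymath}
 Expand a product $\balpha*(\bbeta',j'+2,\bgamma')$ and sort the terms
 by the position of the entry $j'+2$ relative to the entries of $\balpha$.
 Applying $Z$, we obtain
 \begin{equation}
  T(\delta(\balpha)b) = Z(\balpha)T(b), \qquad b \in B. \label{eq3-10}
 \end{equation}
 \par
 We call the monomial $[\bbeta,j,\bgamma]$ \emph{proper} if
 $\bbeta \ne \emptyset$ or $j \ge 2$.
 The proper monomials span an ideal $K$ of $B$.
 Let $B_0$ be the subalgebra spanned by $K$ and the monomials
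 $[\emptyset,0,\bgamma]$ with $\bgamma$ admissible or empty.
 For admissible $\balpha$ we have
 \begin{equation}
  \delta(\balpha) - [\emptyset,0,\balpha] \in K, \label{eq3-20}
 \end{equation}
 so $\delta(\balpha) \in B_0$.
 Let $\mathfrak{a}$ be the ideal of $B_0$ generated by the elements
 $\delta(\balpha)-Z(\balpha)$.
 Let $S$ be the sum of $\mathfrak{a}$ and the cone of non-negative
 combinations of monomials of $B_0$. Then $S$ is a preprime.
 Each monomial $m$ of $B_0$ occurs in some $\delta(\balpha)$,
 and then $Z(\balpha)-m \in S$.
 Hence $S$ is archimedean. We put $\Omega=X(S)$.
 \par
 Let $m$ be any monomial of $B$.
 By (\ref{eq3-10}), the map $b \mapsto T(mb)$ is non-negative on $S$.
 Let $\mu_m$ be the measure on $\Omega$ which represents it according to
 Proposition \ref{prop3-10}.
 If $e$ is a proper monomial, then $em \in B_0$, and the uniqueness of the
 measure gives
 \begin{equation}
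  \chi(e)\,d\mu_m(\chi) = \chi(em)\,d\mu_1(\chi). \label{eq3-30}
 \end{equation}
 \par
 Let $\Omega'$ be the open set of those $\chi \in \Omega$ which satisfy
 $\chi(e)>0$ for some proper monomial $e$.
 For such $\chi$, the formula $\tilde{\chi}(b)=\chi(eb)/\chi(e)$ does not
 depend on $e$.
 It extends $\chi$ to a homomorphism $B \to \R$ which is non-negative on
 monomials. We can therefore write
 \begin{displaymath}
  \tilde{\chi}[\bbeta,j,\bgamma] = Z^{+}(\bbeta)\,x^j\,Z^{-}(\bgamma)
 \end{displaymath}
 with $x \ge 0$ and positive characters $Z^{\pm}$.
 The equations $\chi(\delta(\balpha))=Z(\balpha)$ say that
 $(Z^{+},x,Z^{-}) \in \calF(Z)$.
 This defines a continuous map $\Omega' \to \calF(Z)$.
 We let $\mu$ be the image of $\mu_1|_{\Omega'}$ under this map.
 \par
 Now put $\balpha=(k,\bgamma)$ and $m=[\emptyset,k-2,\bgamma]$.
 We have $\mu_m(\Omega)=T(m)=Z(\balpha)$, and (\ref{eq3-30}) gives
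 \begin{displaymath}
  \mu_m(\Omega') = \int_{\Omega'} \tilde{\chi}(m)\,d\mu_1
  = \int_{\calF(Z)} x^{k-2}Z^{-}(\bgamma)\,d\mu.
 \end{displaymath}
 It remains to show that $\mu_m(\Omega\setminus\Omega')=0$.
 We may assume $Z(\balpha)>0$.
 By (\ref{eq3-20}), we have $\chi[\emptyset,0,\balpha]=Z(\balpha)$
 for $\chi \notin \Omega'$.
 So Lemma \ref{lem2-20} (iii) gives
 \begin{displaymath}
  \mu_m(\Omega\setminus\Omega')\,Z(\balpha)^N
  \le T\bigl(m\,[\emptyset,0,\balpha]^N\bigr)
  = Z(k,\bgamma*\balpha^{*N})
  \le \frac{Z(\balpha)^{N+1}}{N+1}
 \end{displaymath}
 for all $N$. Dividing by $Z(\balpha)^N$ and letting $N \to \infty$
 completes the proof.
\end{proof}
Taking $\bgamma=\emptyset$, we see that the limit
\begin{displaymath}
 r(Z) = \lim_{k \to \infty} Z(k)^{1/k}
\end{displaymath}
exists.
It equals the essential supremum of $x$ with respect to $\mu$,
understood as $0$ if $\mu=0$.
\begin{corollary} \label{cor3-30}
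 Let $Z$ be a positive character of $V^0$. \\
 $(\mathrm{i})$ We have
 $Z(k+1,\bgamma)^2 \le Z(k,\bgamma)Z(k+2,\bgamma)$ for all $k \ge 2$
 and all $\bgamma$. \\
 $(\mathrm{ii})$ If $r(Z)=0$, then $Z$ is trivial.
\end{corollary}
\begin{proof}
 Assertion (i) is the Cauchy--Schwarz inequality.
 Suppose that $r(Z)=0$. Then $Z(k,\bgamma)=0$ for $k \ge 3$.
 By Lemma \ref{lem2-20} (i), $Z$ vanishes on every admissible multi-index
 which has an entry at least $3$.
 Hence $Z(2)^m = m!\,Z(\{2\}^m)$, and Lemma \ref{lem2-20} (iv) gives
 \begin{displaymath}
  \frac{((2m)!)^2}{2^m(3m)!}\,Z(2)^{3m} \le Z(2,1)^{2m}.
 \end{displaymath}
 The fraction grows faster than any exponential function of $m$,
 so $Z(2)=0$.
 Since $Z(2)$ is the total mass of $\mu$, we have $\mu=0$,
 and $Z$ is trivial.
\end{proof}

\section{A characterization of multiple zeta values by a Newton series}
\label{sec4}
Throughout this section, $Z$ is a positive character of $V^0$ such that
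\begin{equation}
 Z(a+2,\{1\}^b) = Z(b+2,\{1\}^a), \qquad a,b \ge 0. \label{eq4-10}
\end{equation}
We first show that $Z$ is a nested series, and then determine its terms.
\begin{proposition} \label{prop4-10}
 If $Z$ is not trivial, there is an infinite sequence
 $x_1 \ge x_2 \ge \cdots > 0$ such that
 \begin{equation}
  Z(k_1,\ldots,k_p) = \sum_{n_1 > \cdots > n_p > 0}
  x_{n_1}^{k_1} \cdots x_{n_p}^{k_p} \label{eq4-20}
 \end{equation}
 for every admissible multi-index $(k_1,\ldots,k_p)$.
\end{proposition}
The terms $x_n$ are split off one at a time by the following lemma.
\begin{lemma} \label{lem4-20}
 Suppose that $Z = Z_n \star M_{x_1,\ldots,x_n}$, where $n \ge 0$,
 $x_1,\ldots,x_n>0$, and $Z_n$ is a positive character of $V^0$ with
 $r=r(Z_n)>0$.
 Then $Z_n = Z_{n+1} \star E_r$ for some positive character $Z_{n+1}$
 of $V^0$.
\end{lemma}
\begin{proof}
 Let $\mu$ be a measure on $\calF(Z_n)$ as in Proposition \ref{prop3-20}.
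 For $k \ge 2$, consider the probability measure
 $\nu_k = x^{k-2}\mu/Z_n(k)$.
 For $b \ge 0$, consider the continuous function
 \begin{displaymath}
  f_b = (Z^{-} \star M_{x_1,\ldots,x_n})(\{1\}^b)
 \end{displaymath}
 on $\calF(Z_n)$.
 If $b \ge n$, then $M_{x_1,\ldots,x_n}(k,\{1\}^b)=0$, and therefore
 \begin{equation}
  \frac{Z(k,\{1\}^b)}{Z_n(k)} = \int f_b\,d\nu_k. \label{eq4-30}
 \end{equation}
 In particular, $f_b$ is $\mu$-integrable for $b \ge n$.
 For these $b$ and for $0<r'<r$, we have
 \begin{displaymath}
  \int_{\{x<r'\}} (1+f_b)\,d\nu_k
  \le \frac{(r')^{k-2}}{Z_n(k)} \int (1+f_b)\,d\mu \longrightarrow 0
  \qquad (k \to \infty).
 \end{displaymath}
 Moreover, $\nu_k(\{x>r\})=0$.
 Hence a subsequence of the restrictions of $\nu_k$ to the compact set
 $C=\{x \ge r/2\}$ converges weakly to a probability measure $\nu$
 concentrated on $\{x=r\}$.
 Along this subsequence, (\ref{eq4-30}) tends to $c_b=\int f_b\,d\nu$
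 for every $b \ge n$.
 \par
 By (\ref{eq4-10}), we have $Z(k,\{1\}^b)=Z(b+2,\{1\}^{k-2})$.
 For fixed $k$, this is logarithmically convex in $b$ by
 Corollary \ref{cor3-30} (i). Passing to the limit, we obtain
 \begin{displaymath}
  c_{b+1}^2 \le c_b\,c_{b+2}, \qquad b \ge n.
 \end{displaymath}
 Since $f_n \ge x_1 \cdots x_n$, we have $c_n>0$.
 If $c_{n+1}$ were positive, it would follow that
 $c_b \ge c_n(c_{n+1}/c_n)^{b-n}$ for all $b \ge n$.
 But Lemma \ref{lem2-20} (ii) gives $f_b \le f_1^b/b!$, and $f_1$ is bounded
 on $C$. So $c_b$ decays faster than any geometric sequence.
 Thus $c_{n+1}=0$.
 \par
 As $f_{n+1} \ge Z^{-}(1)\,x_1 \cdots x_n$, there is a point
 $(Z^{+},r,Z^{-}) \in \calF(Z_n)$ with $Z^{-}(1)=0$.
 By Lemma \ref{lem2-20} (ii), this $Z^{-}$ is trivial.
 We can therefore take $Z_{n+1}=Z^{+}$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prop4-10}]
 Starting from $Z_0=Z$, we put $x_{n+1}=r(Z_n)$ and define $Z_{n+1}$
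 by Lemma \ref{lem4-20} if $x_{n+1}>0$.
 If $x_{n+1}=0$, we put $Z_{n+1}=Z_n$, and then all later terms of the
 sequence are zero too. For all $n$ we have
 \begin{equation}
  Z(\balpha) = \sum_{\balpha=(\bbeta,\bgamma)}
  Z_n(\bbeta)\,M_{x_1,\ldots,x_n}(\bgamma). \label{eq4-40}
 \end{equation}
 Since $Z_{n+1}(\bbeta) \le Z_n(\bbeta)$, the sequence $x_n$ is
 non-increasing.
 It tends to zero because $\sum x_n^2 \le Z(2)$.
 Also $x_1>0$ by Corollary \ref{cor3-30} (ii).
 Put $\sigma_n=x_1+\cdots+x_n$.
 Lemma \ref{lem2-20} (ii) gives
 $M_{x_1,\ldots,x_n}(\bgamma) \le \sigma_n^{|\bgamma|}$.
 \par
 Suppose that $\sigma_n$ has a finite limit $\sigma$.
 The positive character $Z_{\infty}=\lim Z_n$ satisfies
 $r(Z_{\infty}) \le x_{n+1}$ for all $n$, so it is trivial.
 Letting $n \to \infty$ in (\ref{eq4-40}), we get (\ref{eq4-20}). Then
 \begin{displaymath}
  x_1^{a+2} \le Z(a+2) = Z(2,\{1\}^a) \le Z(2)\,\frac{\sigma^a}{a!}
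 \end{displaymath}
 for all $a$, which is impossible.
 \par
 Hence $\sigma_n \to \infty$, and in particular all $x_n$ are positive.
 Let $\bbeta$ be admissible.
 By (\ref{eq4-40}), we have
 $Z_n(\bbeta)\sigma_n^m \le Z(\bbeta,(1)^{*m})$ for every $m$.
 Taking $m=|\bgamma|+1$, we find
 \begin{displaymath}
  Z_n(\bbeta)\,M_{x_1,\ldots,x_n}(\bgamma)
  \le \frac{Z(\bbeta,(1)^{*m})}{\sigma_n} \longrightarrow 0.
 \end{displaymath}
 So only the term $\bbeta=\emptyset$ of (\ref{eq4-40}) survives
 as $n \to \infty$. This proves (\ref{eq4-20}).
\end{proof}
To find the $x_n$, we read (\ref{eq4-10}) as the expansion of a rational
function in a Newton series with nodes $-1/x_n$.
\begin{theorem} \label{th4-30}
 Let $Z$ be a positive character of $V^0$ which satisfies $(\ref{eq4-10})$.
 Then there is a real number $c \ge 0$ such that
 $Z(\balpha)=c^{|\balpha|}\zeta(\balpha)$ for every admissible
 multi-index $\balpha$.
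\end{theorem}
\begin{proof}
 If $Z$ is trivial, we take $c=0$.
 Otherwise, let $x_n$ be as in Proposition \ref{prop4-10}.
 Dividing $Z(\balpha)$ by $x_1^{|\balpha|}$, we may assume that $x_1=1$.
 We have to show that $x_n=1/n$. Put
 \begin{displaymath}
  \Phi(s,t) = \sum_{i=1}^{\infty} \frac{x_i^2}{1-x_i s}
  \prod_{j=1}^{i-1} (1+x_j t).
 \end{displaymath}
 The coefficient of $s^a t^b$ is $Z(a+2,\{1\}^b)$. Since $x_i \le 1$,
 \begin{displaymath}
  Z(a+2,\{1\}^b) \le Z(2,\{1\}^b) = Z(b+2) \le Z(2).
 \end{displaymath}
 So the fully expanded series converges absolutely for $|s|,|t|<1$,
 and there $\Phi(s,t)=\Phi(t,s)$ by (\ref{eq4-10}).
 If $\re s<0$ and $\re t<0$, then
 \begin{displaymath}
  |1-x_i s| \ge 1, \qquad |1+x_j t| \le \exp(x_j^2|t|^2/2).
 \end{displaymath}
 As $\sum x_j^2<\infty$, the series $\Phi$ converges locally uniformly
 on this product of half-planes.
 By the identity theorem, it is symmetric there as well.
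 \par
 Because $x_1=1$, only the first term of $\Phi(t,-1)$ is non-zero.
 Hence $\Phi(-1,t)=\Phi(t,-1)=1/(1-t)$.
 We now consider the Newton series
 \begin{displaymath}
  G_n(t) = \sum_{i=n}^{\infty} \frac{x_i^2}{1+x_i}
  \prod_{j=n}^{i-1} (1+x_j t),
 \end{displaymath}
 which are holomorphic in $\re t<0$ and satisfy
 \begin{equation}
  G_n(t) = \frac{x_n^2}{1+x_n} + (1+x_n t)\,G_{n+1}(t). \label{eq4-50}
 \end{equation}
 We have just shown that $G_1(t)=1/(1-t)$.
 Suppose that $G_n(t)=1/(n(1-t))$.
 Setting $t=-1/x_n$ in (\ref{eq4-50}), we get
 \begin{displaymath}
  \frac{x_n}{n(1+x_n)} = \frac{x_n^2}{1+x_n},
 \end{displaymath}
 that is, $x_n=1/n$. Then (\ref{eq4-50}) becomes
 \begin{displaymath}
  \frac{n+t}{n}\,G_{n+1}(t) = \frac{1}{n(1-t)} - \frac{1}{n(n+1)}
  = \frac{n+t}{n(n+1)(1-t)},
 \end{displaymath}
 so $G_{n+1}(t)=1/((n+1)(1-t))$. The theorem follows by induction.
\end{proof}

\section{Inequalities and relations among multiple zeta values} \label{sec5}
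We now turn Theorem \ref{th4-30} into a statement about finite
algebraic identities.
Recall that $J$ is the ideal of $V^0$ generated by the elements
\begin{displaymath}
 (a+2,\{1\}^b)-(b+2,\{1\}^a), \qquad a,b \ge 0.
\end{displaymath}
Let $I$ be any homogeneous ideal of $V^0$ with
$J \subset I \subset \ker\zeta$.
We choose an element $u$ of weight $d$ in either of the following ways.
\begin{itemize}
 \item[(a)] We take $d=12$, and $u$ is the sum of all admissible
  multi-indices of weight $12$.
 \item[(b)] We take $d=2$ and $u=(2)$.
  Here we assume that $I$ contains the sum formula:
  for $k>p \ge 1$, the sum of all admissible multi-indices of weight $k$
  with $p$ entries is congruent to $(k)$ modulo $I$.
\end{itemize}
Choice (a) applies to $J$ itself and to the ideal generated by the formula
of \cite{K2}.
Choice (b) applies to the ideal generated by the linear relations of
\cite{K1}, since these contain Ohno's relation \cite{O}, and hence
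the duality and the sum formula.
It also applies to the ideal generated by the regularized double shuffle
relations.
Indeed, these imply the sum formula \cite{IKZ} and the duality for sums of
fixed weight, depth and height \cite{Kj}, of which (\ref{eq1-10}) is the
case of height one.
\begin{theorem} \label{th5-10}
 Let $v \in V^0$ be homogeneous. Then $\zeta(v)>0$ if and only if there are
 an integer $N \ge 0$ and a positive element $p \in V^0$ such that
 \begin{displaymath}
  u^{*N}*v \equiv p \pmod{I}.
 \end{displaymath}
\end{theorem}
For the proof, let $A$ be the quotient of $V^0$ by the ideal generated by
$I$ and $u-1$.
It is graded by the weight modulo $d$, say
$A=\bigoplus_{j \in \Z/d\Z} A_j$.
Let $A_j^{+}$ be the image of the set of elements $p \ge 0$ all of whose
terms have weight congruent to $j$.
For $a,b \in A_j$, we write $a \preceq b$ if $b-a \in A_j^{+}$.
Put $c=\zeta(u)^{-1/d}$.
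The formula $\lambda(\balpha)=c^{|\balpha|}\zeta(\balpha)$ defines a
homomorphism $\lambda \colon A \to \R$ which is non-negative on every
$A_j^{+}$. We need two lemmas.
\begin{lemma} \label{lem5-20}
 For each $j$ there is an element $e_j \in A_j^{+}$ with $\lambda(e_j)>0$
 such that every $a \in A_j$ satisfies $a \preceq ne_j$ for some integer $n$.
 We can take $e_0=1$. In particular, $A_0^{+}$ is an archimedean preprime
 of $A_0$.
\end{lemma}
\begin{proof}
 It is enough to bound the admissible multi-indices $\balpha$.
 In case (b), the sum formula gives $\balpha \preceq (|\balpha|)$, and
 Lemma \ref{lem2-20} (i) gives $(k+2) \preceq (k)$ for $k \ge 2$.
 So we can take $e_0=(2)=1$ and $e_1=(3)$.
 \par
 In case (a), we cut $\balpha$ into blocks of the form $(a+2,\{1\}^b)$.
 By Lemma \ref{lem2-20} (i), $\balpha$ is bounded by the product of its
 blocks.
 Write $a=2a'+a''$ and $b=2b'+b''$ with $a'',b'' \in \{0,1\}$.
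 The same lemma and the relations in $J$ give, in $A$,
 \begin{align*}
  (a+2,\{1\}^b) &\preceq (2)^{*a'}*(a''+2,\{1\}^b)
  = (2)^{*a'}*(b+2,\{1\}^{a''}) \\
  &\preceq (2)^{*(a'+b')}*(b''+2,\{1\}^{a''}).
 \end{align*}
 The last factor is $(2)$, $(3)$, $(2,1)$ or $(3,1)$, and $(2,1)=(3)$ in $A$.
 Hence $\balpha$ is bounded by a product of copies of $(2)$, $(3)$ and
 $(3,1)$ of total weight $|\balpha|$.
 \par
 Any subproduct of weight $12$ is bounded by a multiple of $u=1$.
 So we may remove such subproducts at the cost of a constant factor.
 What remains has at most five factors $(2)$, three factors $(3)$ and
 two factors $(3,1)$, and thus has weight at most $27$.
 For $j \ne 0$, we can therefore take for $e_j$ the sum of all admissible
 multi-indices whose weight is at most $27$ and congruent to $j$.
 \par
 If $j=0$, the remaining product has weight $0$ or $24$.
 In the latter case it must be $(2)^{*5}*(3)^{*2}*(3,1)^{*2}$,
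 which still has the subproduct $(2)^{*2}*(3,1)^{*2}$ of weight $12$.
 So the remaining product is empty, and we can take $e_0=1$.
\end{proof}
\begin{lemma} \label{lem5-30}
 The only point of $X(A_0^{+})$ is the restriction of $\lambda$ to $A_0$.
\end{lemma}
\begin{proof}
 Let $W \subset V^0$ be the subalgebra spanned by the multi-indices whose
 weight is divisible by $d$.
 We regard $\chi \in X(A_0^{+})$ as a homomorphism $W \to \R$.
 The algebra $V^0$ is integral over $W$, so $\chi$ extends to a
 homomorphism $\tilde{Z} \colon V^0 \to \C$.
 If $\balpha$ and $\bbeta$ are admissible of equal weight and
 $\tilde{Z}(\balpha) \ne 0$, then
 \begin{displaymath}
  \frac{\tilde{Z}(\bbeta)}{\tilde{Z}(\balpha)}
  = \frac{\chi(\balpha^{*(d-1)}*\bbeta)}{\chi(\balpha^{*d})} \ge 0.
 \end{displaymath}
 Define a linear map $Z$ by $Z(\balpha)=|\tilde{Z}(\balpha)|$ on
 multi-indices.
 By the above, in each weight $Z$ is $\tilde{Z}$ multiplied by a constant
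 of modulus one.
 So $Z(\balpha*\bbeta)$ is a non-negative number of modulus
 $Z(\balpha)Z(\bbeta)$.
 Thus $Z$ is a positive character of $V^0$, and it extends $\chi$.
 \par
 For homogeneous $w \in I$ we have $Z(w)^d=\chi(w^{*d})=0$.
 Hence Theorem \ref{th4-30} applies to $Z$.
 The scaling factor is fixed by $Z(u)=1$, and so $Z=\lambda$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{th5-10}]
 The ``if'' part follows by applying $\zeta$.
 Conversely, let $v$ have weight $k$ and satisfy $\zeta(v)>0$.
 Let $j$ be the class of $k$ modulo $d$, and put $e=e_j$.
 For $a \in A_j$ we define
 \begin{displaymath}
  q(a) = \inf \{ t \in \Q \mid a \preceq te \}.
 \end{displaymath}
 By Lemma \ref{lem5-20} we have $\lambda(a)/\lambda(e) \le q(a)<\infty$.
 The function $q$ is subadditive and homogeneous under $\Q_{\ge 0}$.
 The Hahn--Banach theorem, whose proof applies to $\Q$-vector spaces,
 gives a $\Q$-linear map $\varphi \colon A_j \to \R$ with
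 $\varphi \le q$ and $\varphi(-v)=q(-v)$.
 From $\varphi \le q$ it follows that $\varphi$ is non-negative on
 $A_j^{+}$ and that $\varphi(e)=1$.
 \par
 For $m \in A_j^{+}$, the map $a \mapsto \varphi(am)$ is non-negative on
 $A_0^{+}$.
 Proposition \ref{prop3-10} (ii) and Lemma \ref{lem5-30} therefore give
 \begin{displaymath}
  \varphi(am) = \lambda(a)\varphi(m), \qquad a \in A_0.
 \end{displaymath}
 By linearity this holds for all $m \in A_j$.
 We apply it to $(a,m)=(e^d,v)$ and to $(a,m)=(e^{d-1}v,e)$, and obtain
 \begin{displaymath}
  \lambda(e)^d\varphi(v) = \varphi(e^d v) = \lambda(e)^{d-1}\lambda(v).
 \end{displaymath}
 Hence $\varphi(v)>0$, that is, $q(-v)<0$.
 In particular, $v \in A_j^{+}$.
 \par
 This means that in $V^0$ we have
 \begin{displaymath}
  v \equiv p_0+(u-1)*w \pmod{I},
 \end{displaymath}
 where $p_0 \ge 0$ and all terms of $p_0$ and $w$ have weight congruent
 to $k$ modulo $d$.
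 Take $N$ large, and multiply the component of weight $k+di$ of this
 congruence by $u^{*(N-i)}$.
 When we sum over $i$, the contributions of $u*w$ and $w$ cancel.
 We obtain $u^{*N}*v \equiv p \pmod{I}$ with $p \ge 0$.
 Finally, $p \ne 0$ because $\zeta(p)=\zeta(u)^N\zeta(v)>0$.
\end{proof}
\begin{corollary} \label{cor5-40}
 A homogeneous element $v \in V^0$ satisfies $\zeta(v)=0$ if and only if
 the ideal generated by $J$ and $v$ contains no positive element.
 Equivalently, the homogeneous relations among MZV's span the largest
 homogeneous ideal of $V^0$ which contains $J$ and no positive element.
\end{corollary}
\begin{proof}
 The ideal $\ker\zeta$ contains $J$ and no positive element.
 If $\zeta(v) \ne 0$, we apply Theorem \ref{th5-10} with $I=J$ to $v$
 or to $-v$. This gives a positive element in the ideal generated by
 $J$ and $v$.
\end{proof}
The theorem also recovers the ratios of MZV's from the relations.
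For $v$ of weight $k \ge 2$, let $t_N^{-}(v)$ be the supremum of those
$t \in \Q$ for which $u^{*N}*(v-t\,(k))$ is congruent modulo $I$ to an
element with no negative coefficient.
We take $\sup\emptyset=-\infty$ and put $t_N^{+}(v)=-t_N^{-}(-v)$.
These numbers are the values of finite linear programs with rational data,
which involve only the part of $I$ of weight $k+dN$.
\begin{corollary} \label{cor5-50}
 As $N \to \infty$, the sequence $t_N^{-}(v)$ increases to
 $\zeta(v)/\zeta(k)$, and the sequence $t_N^{+}(v)$ decreases to the same
 limit.
\end{corollary}
\begin{proof}
 Multiplication by $u$ shows that $t_N^{-}(v) \le t_{N+1}^{-}(v)$.
 Applying $\zeta$ shows that $t_N^{-}(v) \le \zeta(v)/\zeta(k)$.
 For rational $t<\zeta(v)/\zeta(k)$, Theorem \ref{th5-10} gives
 $t_N^{-}(v) \ge t$ for some $N$.
 Replacing $v$ by $-v$ gives the second assertion.
\end{proof}
For example, let $I$ be generated by $J$ and the sum formula.
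Its part of weight $4$ is spanned by $(4)-(3,1)-(2,2)$ and $(4)-(2,1,1)$,
so it does not contain the relation $\zeta(4)=4\zeta(3,1)$.
Nevertheless, both $t_N^{-}(3,1)$ and $t_N^{+}(3,1)$ tend to $1/4$.
\par
When $I$ is the double shuffle ideal, Corollary \ref{cor5-50} says that
the homogeneous relations are exactly the $v$ with $t_N^{\pm}(v) \to 0$.
The conjecture of Ihara, Kaneko and Zagier in a fixed weight is thus the
assertion that all such $v$ lie in $I$.
\par
We finish with combinations of MZV's of different weights.
Here the scaling factor in Theorem \ref{th4-30} has to be fixed.
We do this by the inequalities $\zeta(k)>1$ and $\zeta(\balpha)<2$,
the second of which follows from the sum formula.
Let $P$ be the smallest subset of $V^0$ which is closed under $+$ and $*$
and contains the positive rational numbers and the elements
\begin{displaymath}
 \balpha, \qquad 2\cdot\emptyset-\balpha, \qquad (k)-\emptyset
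 \qquad (\text{$\balpha$ admissible},\ k \ge 2).
\end{displaymath}
\begin{proposition} \label{prop5-60}
 For any $v \in V^0$, we have $\zeta(v)>0$ if and only if $v \in P+J$.
 Consequently, $\ker\zeta$ is the largest ideal of $V^0$ which contains $J$
 and is disjoint from $P$.
\end{proposition}
\begin{proof}
 The map $\zeta$ is positive on $P+J$.
 The set $S=(P \cup \{0\})+J$ is a preprime.
 It is archimedean because it contains $\balpha$ and
 $2\cdot\emptyset-\balpha$ for every admissible $\balpha$.
 By Theorem \ref{th4-30}, a point of $X(S)$ has the form
 $\balpha \mapsto c^{|\balpha|}\zeta(\balpha)$ for some $c \ge 0$.
 It satisfies $1 \le c^k\zeta(k) \le 2$ for all $k \ge 2$, so $c=1$.
 Thus $X(S)=\{\zeta\}$.
 \par
 If $\zeta(v)>0$, then $v \in S$ by Proposition \ref{prop3-10} (i).
 Since $v \notin J$, we have $v \in P+J$.
 Hence every ideal which contains $J$ and is not contained in $\ker\zeta$
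 meets $P$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BSS} S. Burgdorf, C. Scheiderer and M. Schweighofer,
 Pure states, nonnegative polynomials and sums of squares,
 Comment. Math. Helv. \textbf{87} (2012), 113--140.
\bibitem{DG} P. Deligne and A. B. Goncharov,
 Groupes fondamentaux motiviques de Tate mixte,
 Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 1--56.
\bibitem{G} A. V. Gnedin,
 The representation of composition structures,
 Ann. Probab. \textbf{25} (1997), 1437--1450.
\bibitem{Ha} D. Handelman,
 Positive polynomials and product type actions of compact groups,
 Mem. Amer. Math. Soc. \textbf{54} (1985), no.~320.
\bibitem{Hi} M. Hirose,
 Confluence relations, Hoffman basis over $\Z_{(2)}$, and the
 Deligne--Drinfeld conjecture, arXiv:2610.23719.
\bibitem{H1} M. E. Hoffman,
 Multiple harmonic series, Pacific J. Math. \textbf{152} (1992), 275--290.
\bibitem{H2} M. E. Hoffman,
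 The algebra of multiple harmonic series,
 J. Algebra \textbf{194} (1997), 477--495.
\bibitem{H3} M. E. Hoffman,
 Quasi-shuffle products, J. Algebraic Combin. \textbf{11} (2000), 49--68.
\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier,
 Derivation and double shuffle relations for multiple zeta values,
 Compos. Math. \textbf{142} (2006), 307--338.
\bibitem{Kj} J. Kajikawa,
 Duality and double shuffle relations of multiple zeta values,
 J. Number Theory \textbf{121} (2006), 1--6.
\bibitem{KY} M. Kaneko and S. Yamamoto,
 A new integral-series identity of multiple zeta values and regularizations,
 Selecta Math. \textbf{24} (2018), 2499--2521.
\bibitem{KM} H. Kawamura and T. Maesaka,
 Kashiwara--Vergne relation for multiple zeta values, arXiv:2611.37319.
\bibitem{K1} G. Kawashima,
 A class of relations among multiple zeta values,
 J. Number Theory \textbf{129} (2009), 755--788.
\bibitem{K2} G. Kawashima,
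 Multiple series expressions for the Newton series which interpolate
 finite multiple harmonic sums, arXiv preprint, 2009.
\bibitem{Ki} J. F. C. Kingman,
 The representation of partition structures,
 J. London Math. Soc. \textbf{18} (1978), 374--380.
\bibitem{Kr} J.-L. Krivine,
 Anneaux pr\'eordonn\'es, J. Analyse Math. \textbf{12} (1964), 307--326.
\bibitem{M} M. Marshall,
 \emph{Positive Polynomials and Sums of Squares},
 Math. Surveys Monogr. 146, Amer. Math. Soc., 2008.
\bibitem{O} Y. Ohno,
 A generalization of the duality and sum formulas on the multiple zeta values,
 J. Number Theory \textbf{74} (1999), 39--43.
\bibitem{OAI} OpenAI,
 The Deligne--Drinfeld conjecture, preprint, 2026.
\bibitem{P} G. P\'olya,
 \"Uber positive Darstellung von Polynomen,
 Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.
\bibitem{T} T. Terasoma,
 Mixed Tate motives and multiple zeta values,
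 Invent. Math. \textbf{149} (2002), 339--369.
\bibitem{W} T. Willwacher,
 The Deligne--Drinfeld conjecture after OpenAI, arXiv:2610.15592.
\bibitem{Z} D. Zagier,
 Values of zeta functions and their applications,
 First European Congress of Mathematics, Vol.~II,
 Progr. Math. 120, Birkh\"auser, 1994, 497--512.
\end{thebibliography}
\end{document}
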